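\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem*{mainthma}{Main Theorem A}
\newtheorem*{mainthmb}{Main Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{ques}{Question}[section]

\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\A}{\mathbb A}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}

\title{The Non-modularity of Equivariant Hilbert Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

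\begin{document}

\begin{abstract}
For a finite abelian group $G\subset GL_2$, let $Z_G(q)$ be the generating function of the Euler characteristics of the equivariant Hilbert schemes $\Hilb^r[\A^2/G]$. It is modular when $\A^2/G$ is Gorenstein, and S-duality suggested that it is always quasimodular. We prove that in every other case $Z_G$ is transcendental over the field generated by quasimodular forms, Appell--Lerch sums and periodic infinite products. The same dichotomy holds for all surfaces with cyclic quotient singularities. We also determine the asymptotics of the Euler characteristics, in terms of the Gamma function at the ages of the elements of $G$. The proofs use a $q$-difference equation for balanced partitions and the transcendence of $\pi$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

G\"ottsche's formula \cite{Got} shows that the Euler characteristics of the Hilbert schemes of points on a smooth surface are the coefficients of a modular form. This is the rank one case of the S-duality of Vafa and Witten \cite{VW}, and it persists for the orbifolds $[\A^2/G]$ with $G\subset SL_2$. Bejleri and Zaimi \cite[\S1.2.2]{BZ} set the goal of finding the corresponding generating function for abelian $G\subset GL_2$. Their computations suggested that it is a quasimodular form and a finite sum of infinite products.

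We settle the modularity question for all abelian $G$. Outside the Gorenstein case the answer is negative, and it stays negative if mock theta functions, non-modular products and arbitrary algebraic operations are allowed (Main Theorem B). The obstruction comes from a complete asymptotic expansion at $q=1$, whose first term gives a Hardy--Ramanujan formula for the Euler characteristics (Main Theorem A).

\subsection{Statement of main results}

The points of $\Hilb^r[\A^2/G]$ are the $G$-invariant ideals of $\CC[x,y]$ whose quotient is $r$ copies of the regular representation. Put
$$
Z_G(q)=\sum_{r\ge0}\chi\bigl(\Hilb^r[\A^2/G]\bigr)q^r,\qquad P(q)=\prod_{k\ge1}\frac1{1-q^k}.
$$
Let $G$ be abelian. Dividing by the subgroup generated by pseudoreflections changes neither $\A^2/G$ nor the Hilbert schemes \cite[\S4.1]{BZ}. What remains is a cyclic group
$$
G_{a,b;n}=\{\diag(\omega^a,\omega^b):\omega^n=1\},\qquad \gcd(a,n)=\gcd(b,n)=1,
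$$
whose Hilbert schemes we denote by $H^r_{a,b;n}$. The surface $\A^2/G$ is Gorenstein exactly when $n$ divides $a+b$, and then $Z_G=P^n$ \cite[Proposition A.1]{BZ}. The \emph{age} of $\diag(e^{2\pi i\alpha},e^{2\pi i\beta})$, where $0\le\alpha,\beta<1$, is $\alpha+\beta$.

\begin{mainthma}
Let $G=G_{a,b;n}$. As $r\to\infty$,
$$
\chi(H^r_{a,b;n})\sim\Biggl(\prod_{1\ne g\in G}\frac1{\Gamma(\age g)}\Biggr)\frac1{\sqrt2}\Bigl(\frac n{24}\Bigr)^{\frac{n+1}4}r^{-\frac{n+3}4}e^{\pi\sqrt{2nr/3}}.
$$
\end{mainthma}

The product equals $1$ if $G\subset SL_2$ and is less than $1$ otherwise. The remaining factor is the growth of the coefficients of $P^n$.

For the second result, write $q=e^{2\pi i\tau}$. Let $\cF$ be the field of meromorphic functions of $\tau$ generated over $\CC$ by
\begin{enumerate}
\item $\tau$, $q$ and the Eisenstein series $E_2,E_4,E_6$;
\item the products $\prod_{k\ge0}(1-q^{\alpha+k\beta})$ with $\alpha,\beta\in\QQ_{>0}$;
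\item the values of Zwegers' Appell--Lerch sums $\mu(z_1,z_2;\beta\tau)$ with $\beta\in\QQ_{>0}$, and of their partial derivatives in $z_1,z_2$, at points $z_1,z_2\in\QQ\tau+\QQ$ that are not poles.
\end{enumerate}
The functions in (3) are the building blocks of the classical mock theta functions \cite{Zwe}. Every quasimodular form of rational weight, for any subgroup of finite index in $SL_2(\ZZ)$ and any multiplier of finite order, is algebraic over $\cF$. So is every rational power of $q$.

\begin{mainthmb}
Let $G\subset GL_2$ be a finite abelian group. If $\A^2/G$ is not Gorenstein, then $Z_G$ is transcendental over $\cF$. Thus $Z_G$ is quasimodular, up to a power of $q$, if and only if $\A^2/G$ is Gorenstein.
\end{mainthmb}

The generating function of the Betti numbers specializes to $Z_G$, so this also excludes the quasimodular formula proposed for it.

The failure cannot be repaired globally. Let $X$ be a quasiprojective surface with cyclic quotient singularities, and let $\mathcal X$ be the associated smooth orbifold with isolated stacky points. Let $\Hilb^r\mathcal X$ parametrize the zero-dimensional substacks that consist of $r_p$ copies of the regular representation of the stabilizer at each point $p$, with $\sum r_p=r$.

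\begin{thm}\label{thm:global}
The series $\sum_r\chi(\Hilb^r\mathcal X)q^r$ is algebraic over $\cF$ if and only if $X$ is Gorenstein.
\end{thm}

For instance, rank one S-duality fails in this sense for $\PP(1,1,n)$ whenever $n\ge3$.

There is also a version in higher rank. Let $G=G_{a,b;n}$, and write its characters as $[c]$ with $c\in\ZZ/n$, so that $x$ and $y$ have characters $[a]$ and $[b]$. Let $\delta=\sum_c[c]$. For a representation $W\ne0$ and a virtual representation $v$, let $Z_{W,v}(q)=\sum_{r\in\ZZ}\chi(Q_r)q^r$, where $Q_r$ is the scheme of equivariant quotients of $W\otimes\CC[x,y]$ of class $v+r\delta$. Then $Z_G=Z_{1,0}$.

\begin{thm}\label{thm:rank}
If $W-(1-[a])(1-[b])v$ is not fixed by multiplication by $[a+b]$, then $Z_{W,v}$ is transcendental over $\cF$.
\end{thm}

For $G\not\subset SL_2$, the hypothesis holds in every rank when $W$ is trivial and $v=0$.

\subsection{Background and motivation}

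Generating series of equivariant Hilbert schemes were studied by Gusein-Zade, Luengo and Melle-Hern\'andez \cite{GZLMH}. Gholampour, Jiang and Kool \cite{GJK} reduced the count of rank one sheaves on weighted projective planes to colored partitions, and found modular forms for small weights. Bejleri and Zaimi \cite{BZ} computed the Betti numbers of $H^r_{a,b;n}$ from balanced partitions and described their dependence on $n$ for fixed $r$. Gao \cite{Gao} recently reduced the series of an orbifold surface to its stacky loci, and singled out the factors at non-Gorenstein points as the ones with no known formula. Our results explain why no formula of the expected kind exists.

Several ideas below are borrowed. Reading the boundary of a partition as a walk on a finite graph is in the spirit of Loehr and Warrington \cite{LW}. The spectral curve of a periodic weighting comes from the theory of dimers \cite{KOS}. Our infinite matrix product is a connection matrix in the sense of Birkhoff \cite{Bir}. Testing modularity on the expansion at $q=1$ is the method of Zagier \cite{Zag} and Vlasenko and Zwegers \cite{VZ}. They use the first few coefficients. We instead track the powers of $\pi$ in all of the coefficients.

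\subsubsection{The smallest example}
For $G=G_{1,1;3}$, counting partitions gives
\begin{align*}
Z_G&=1+2q+8q^2+19q^3+44q^4+90q^5+184q^6+\cdots,\\
P^3&=1+3q+9q^2+22q^3+51q^4+108q^5+221q^6+\cdots.
\end{align*}
The ages are $2/3$ and $4/3$, so the ratio of the coefficients tends to $3\sqrt3/2\pi\approx0.827$. For comparison, $184/221\approx0.833$.

The matrix $A+zB_\xi$ of Section \ref{sec:transfer} has characteristic polynomial $\Lambda^3-\kappa z\Lambda-z^3-1$, where $\kappa=\sum_ce^{\xi(c)}$ and $\sum_c\xi(c)=0$. This is the mirror curve of local $\PP^2$, the crepant resolution of $\A^3/\mu_3$. The unweighted count sits at the nodal fiber $\kappa=3$. The expansion of $Z_G$ is governed by integrals on this family of curves, where the Gorenstein case has only a quadratic form.

\subsubsection{Future work and speculations}
Our method needs the torus action, and we prove nothing for nonabelian groups.

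\begin{ques}
Does Main Theorem B hold for every finite subgroup of $GL_2$?
\end{ques}

We also do not answer \cite[Question 1.1]{BZ}, which asks for a Lie algebra acting on $\bigoplus_rH^*_c(H^r_{a,b;n})$. Main Theorem B does restrict the answer. For $G\not\subset SL_2$, this graded space is not a finite sum of Fock spaces of finite rank, or of any other modules with modular characters.

\subsection{Balanced partitions}\label{sec:balanced}

From now on $G=G_{a,b;n}$ and $n\ge2$. We view a partition $\lambda$ as a subset of $\ZZ_{\ge0}^2$ whose row $j\ge0$ has length $\lambda_j$, and we give the point $(i,j)$ the color $ai+bj\in\ZZ/n$. Put
$$
\ch\lambda=\sum_{(i,j)\in\lambda}[ai+bj],\qquad N(\lambda)=([a]-1)\ch\lambda=\sum_{j\ge0}\bigl([a\lambda_j+bj]-[bj]\bigr).
$$
The partition is \emph{balanced} if $\ch\lambda\in\ZZ\delta$. Since $a$ is prime to $n$, this is equivalent to $N(\lambda)=0$. Torus localization shows that $\chi(H^r_{a,b;n})$ counts the balanced partitions of $rn$ \cite[Lemma 2.1]{BZ}. In the same way, if $W=[c_1]+\dots+[c_w]$, then $\chi(Q_r)$ counts the $w$-tuples of partitions with $\sum_k[c_k]\ch\lambda^{(k)}=v+r\delta$.

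We identify the group ring of $\ZZ/n$ with the space of functions on $\ZZ/n$, with its standard bilinear form. Thus $\delta$ is the constant function $1$. Let $V$ be the space of real functions with sum zero. It splits orthogonally as $V'\oplus V''$, where $V''$ consists of the functions invariant under translation by $a+b$. We write $\xi=\xi'+\xi''$ accordingly.

For $h>0$, choose $\lambda$ at random with probability $e^{-h|\lambda|}/P(e^{-h})$, and put
$$
\Theta(\xi,h)=\EE\,e^{\langle\xi,N(\lambda)\rangle}\qquad(\xi\in iV).
$$
The function $\xi\mapsto\Theta(i\xi,h)$ is periodic under the orthogonal projection $\Pi\subset V$ of $2\pi\ZZ^n$. We deduce all of the results above from the next two theorems.

\begin{thm}\label{thm:expansion}
There are holomorphic functions $\Psi_{-1},\Psi_0,\Psi_1,\dots$ on a ball $U$ around $0$ in $V\otimes\CC$ such that, for every $p$ and as $h\to0$,
$$
\Theta(i\xi,h)=\exp\Bigl(\sum_{j=-1}^ph^j\Psi_j(i\xi)\Bigr)+O(h^p)
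$$
uniformly for $\xi\in V\cap U$. Moreover $\Theta(i\xi,h)=O(h^p)$ uniformly for $\xi\in V$ at any fixed positive distance or more from $\Pi$.
\end{thm}

\begin{thm}\label{thm:structure}
Let $\ell=\frac1n\sum_{j=0}^{n-1}j\,[bj]$. As formal series in $\xi$ and $h$,
$$
\sum_{j\ge-1}h^j\Psi_j(\xi)=\frac{\langle\xi'',\xi''\rangle}{2nh}+\langle\xi,\ell\rangle+\frac\pi hR(\xi,h),
$$
where $R$ is a power series with algebraic coefficients and $R(0,h)=0$.
\end{thm}

\section{The transfer matrix}\label{sec:transfer}

This section proves Theorem \ref{thm:expansion}. We express $\Theta$ through a product of slowly varying $n\times n$ matrices, and estimate the product with a formal solution of the associated $q$-difference equation.

\subsection{Lattice paths}

Let $z_k=e^{-h(k+1/2)}$. Consider a lattice path with independent steps indexed by $k\in\ZZ$, where step $k$ is $(0,-1)$ with probability $z_k/(1+z_k)$ and is $(1,0)$ otherwise. Almost surely the steps go down for $k\ll0$ and right for $k\gg0$. We place the path so that step $k$ starts at $(0,-k)$ for $k\ll0$. It is then the boundary of a Young diagram $\lambda$ translated by $(0,-m)$, for some integer $m$.

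As in the usual proof of the Jacobi triple product identity, the probability of $(\lambda,m)$ is proportional to $e^{-h(|\lambda|+m^2/2)}$. In particular $\PP(m=0)\sim\sqrt{h/2\pi}$.

Give each downward step the color of its lower endpoint. Let $\widetilde N$ be the sum of the classes $[c]$ of these colors, minus the same sum for the empty diagram with $m=0$. All but finitely many terms cancel. We have $\langle\delta,\widetilde N\rangle=m$, and $\widetilde N=N(\lambda)$ when $m=0$. Put $\phi(\xi)=\EE\,e^{\langle\xi,\widetilde N\rangle}$ for $\xi\in i\RR^n$. Then
\begin{equation}\label{eq:charge}
\PP(m=0)\,\Theta(\xi,h)=\frac1{2\pi}\int_{-\pi}^\pi\phi(\xi+i\theta\delta)\,d\theta\qquad(\xi\in iV).
\end{equation}

Define operators on functions $u\colon\ZZ/n\to\CC$ by
$$
(Au)(c)=u(c+a),\qquad(B_\xi u)(c)=e^{\xi(c-b)}u(c-b),\qquad T_\xi(z)=\frac{A+zB_\xi}{1+z}.
$$
The color of the current position is a Markov chain. When all earlier steps go down, step $-K$ starts at color $bK$. Hence
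\begin{equation}\label{eq:product}
\phi(\xi)=\lim_{K\to\infty,\ n\mid K}e^{-K\langle\xi,\delta\rangle/n}\Bigl(\lim_{k\to\infty}T_\xi(z_{-K})T_\xi(z_{-K+1})\cdots T_\xi(z_k)\delta\Bigr)(0).
\end{equation}
For $\xi\in i\RR^n$ and $z\in[0,\infty]$, the operator $T_\xi(z)$ is a contraction in the supremum norm.

\subsection{Formal solutions}

Let $D=z\,d/dz$. For a function $u(z)$, the formal expansion of $u(ze^{-h})$ is $e^{-hD}u$.

\begin{lemma}\label{lem:formal}
Let $\Omega\subset\PP^1\setminus\{-1\}$ be an open set containing $0$. Suppose that on $\Omega$ the matrix $T=T_\xi(z)$ has a holomorphic simple eigenvalue $\Lambda_0$, with a holomorphic eigenvector $u_0$ satisfying $\langle\delta,u_0\rangle=n$. Then there are unique holomorphic $\Lambda_j$ and $u_j$ for $j\ge1$, with $\langle\delta,u_j\rangle=0$, such that $\Lambda=\sum_{j\ge0}h^j\Lambda_j$ and $u=\sum_{j\ge0}h^ju_j$ solve
\begin{equation}\label{eq:qdiff}
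T(z)\,u(ze^{-h})=\Lambda(z)\,u(z).
\end{equation}
For $j\ge1$, both $\Lambda_j$ and $u_j$ vanish at $0$, and at $\infty$ if $\infty\in\Omega$. They are holomorphic in $\xi$ if $\Lambda_0$ and $u_0$ are.
\end{lemma}

\begin{proof}
The coefficient of $h^j$ in \eqref{eq:qdiff} reads
$$
(T-\Lambda_0)u_j-\Lambda_ju_0=\sum_{0<k<j}\Lambda_ku_{j-k}-T\sum_{k=1}^j\frac{(-D)^k}{k!}u_{j-k}.
$$
Since the eigenvalue is simple, the left side is an invertible linear function of $(\Lambda_j,u_j)\in\CC\oplus\delta^\perp$. The vector field $D$ vanishes at $0$ and $\infty$, so by induction the right side does too.
\end{proof}

Let $\Lambda^{[p]}$ and $u^{[p]}$ be the truncations of these series after the term $h^p$.

\begin{lemma}\label{lem:approx}
Suppose also that $\xi\in i\RR^n$, that $\Omega$ contains $[0,z_*]$ for some $z_*\le\infty$, and that $u_0(0)=\delta$. If $z_{k_0}\le z_*$, then
$$
\lim_{k\to\infty}T(z_{k_0})\cdots T(z_k)\delta=\Bigl(\prod_{k\ge k_0}\Lambda^{[p]}(z_k)\Bigr)u^{[p]}(z_{k_0})+O(h^p).
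$$
The estimate is uniform in $k_0$, and for $\xi$ in compact sets.
\end{lemma}

\begin{proof}
Let $\varepsilon(z)=z/(1+z)^2$, so that $\sum_k\varepsilon(z_k)=O(1/h)$. On $[0,z_*]$, the functions $\Lambda_j$, $u_j$ and $D^ju_k$ are $O(\varepsilon)$ for $j\ge1$. Taylor's formula therefore gives
$$
T(z_k)u^{[p]}(z_{k+1})=\Lambda^{[p]}(z_k)u^{[p]}(z_k)+O\bigl(h^{p+1}\varepsilon(z_k)\bigr).
$$
Since $T$ is a contraction, $|\Lambda_0|\le1$. So $|\Lambda^{[p]}|\le1+O(h\varepsilon)$, and the products of consecutive factors $\Lambda^{[p]}(z_k)$ are uniformly bounded. Iterating the displayed estimate, the errors add up to $O(h^p)$. Finally, $u^{[p]}(z_k)\to\delta$ as $k\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:expansion}}

We first show that
\begin{equation}\label{eq:minor}
\phi(\xi)=O(h^p)\quad\text{for all $p$, uniformly for $\xi\in i\RR^n$ bounded away from $2\pi i\ZZ^n$.}
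\end{equation}
The matrix $T_\xi(0)=A$ is an $n$-cycle, so its eigenvalue $1$ is simple. The two lemmas thus apply on a small disc around $z=0$, and first order perturbation gives
$$
\Lambda_0=1+\frac zn\sum_c\bigl(e^{\xi(c)}-1\bigr)+O(z^2).
$$
For the given set of $\xi$ there are $z_*,\epsilon>0$ such that $|\Lambda^{[p]}(z)|\le1-\epsilon z$ on $[0,z_*]$ for small $h$. Take for $k_0$ the least index with $z_{k_0}\le z_*$. The product in Lemma \ref{lem:approx} is then exponentially small in $1/h$. The other matrices in \eqref{eq:product} are contractions, so \eqref{eq:minor} follows. Together with \eqref{eq:charge}, it proves the second assertion of the theorem.

We turn to small $\xi$. For $\omega^n=1$ let $e_\omega(c)=\omega^c$. This is an eigenvector of $T_0(z)$ with eigenvalue
\begin{equation}\label{eq:eigen}
\frac{\omega^a+z\omega^{-b}}{1+z}.
\end{equation}
If $\omega\ne1$ and $z\in[0,\infty]$, this is a convex combination of two points of the unit circle other than $1$, so it differs from $1$. Hence Lemma \ref{lem:formal} applies, for all small complex $\xi$, to the eigenvalue near $1$ on a neighborhood of $[0,\infty]$ in $\PP^1$.

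Let $\xi\in V\otimes\CC$ be small. Then $B_\xi^n=1$, so $\Lambda_0(\infty)=\Lambda_0(0)=1$. Thus every coefficient of $\log\Lambda$ vanishes at $0$ and $\infty$. Put $u_\infty=u_0(\infty)$, and define the $\Psi_j$ by
\begin{equation}\label{eq:Psi}
\sum_{j\ge-1}h^j\Psi_j(\xi)=\frac1h\int_0^\infty\log\Lambda(z)\frac{dz}z+\log u_\infty(0).
\end{equation}

Now let $\xi\in iV$ and $\theta\in\RR$ be small. We have
$$
T_{\xi+i\theta\delta}(z)=\frac{1+ze^{i\theta}}{1+z}\,T_\xi(ze^{i\theta}),
$$
so the formal solution for $\xi+i\theta\delta$ is $\frac{1+ze^{i\theta}}{1+z}\Lambda(ze^{i\theta})$ and $u(ze^{i\theta})$. Apply Lemma \ref{lem:approx} to \eqref{eq:product}. The scalar factors $\frac{1+z_ke^{i\theta}}{1+z_k}$, together with $e^{-iK\theta}$, multiply to $\phi(i\theta\delta)$. Therefore
$$
\phi(\xi+i\theta\delta)=\phi(i\theta\delta)\,u_\infty(0)\prod_{k\in\ZZ}\Lambda^{[p]}(z_ke^{i\theta})+O(h^p).
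$$
As a function of $\log z$, the logarithm of $\Lambda^{[p]}$ is holomorphic in a strip and decays exponentially. By Poisson summation and a shift of contour,
$$
\sum_k\log\Lambda^{[p]}(z_ke^{i\theta})=\frac1h\int_0^\infty\log\Lambda^{[p]}(z)\frac{dz}z
$$
up to an exponentially small error. Since $p$ is arbitrary and $\operatorname{Re}\Psi_{-1}\le0$ on $iV\cap U$, we obtain
$$
\phi(\xi+i\theta\delta)=\phi(i\theta\delta)\exp\Bigl(\sum_{j=-1}^{p+1}h^j\Psi_j(\xi)\Bigr)+O(h^{p+1}).
$$
For the remaining $\theta\in[-\pi,\pi]$, both sides are $O(h^{p+1})$ by \eqref{eq:minor}. Integrate over $\theta$ and divide by $\PP(m=0)$. The theorem now follows from \eqref{eq:charge}. \qed

\section{The coefficients of the expansion}

Here we prove Theorem \ref{thm:structure}, and then study the leading term $\Psi_{-1}$ near the origin and on all of $V$.

\subsection{Proof of Theorem \ref{thm:structure}}

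The idea is that the $n$ formal solutions of \eqref{eq:qdiff} are rotations of one another. Their eigenvalues multiply to an elementary determinant, and rotating a contour costs only residues.

Expand $\Lambda$ and $u$ in powers of $\xi\in V\otimes\CC$ as well as $h$. Each coefficient is computed by inverting the linear map in the proof of Lemma \ref{lem:formal} at $\xi=0$. So it is a rational function of $z$ over $\Qb$. Its poles lie in the finite set $\Sigma$ consisting of $-1$ and the points where \eqref{eq:eigen} equals $1$ for some $\omega\ne1$. This set is disjoint from $[0,\infty]$. At $\xi=0$ we have $\Lambda=1$ and $u=\delta$. In what follows, all operations are performed coefficient by coefficient.

Let $M_\xi(z)=A+zB_\xi$, and let $\Delta_\omega$ be multiplication by $e_\omega$. Then
$$
M_\xi(z)\Delta_\omega=\omega^a\Delta_\omega M_\xi(\omega^{-a-b}z).
$$
Let $\mathsf U(z)$ be the matrix whose columns are $\Delta_\omega u(\omega^{-a-b}z)$ for $\omega^n=1$. By \eqref{eq:qdiff},
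$$
M_\xi(z)\,\mathsf U(ze^{-h})=\mathsf U(z)\diag\bigl((\omega^a+z\omega^{-b})\Lambda(\omega^{-a-b}z)\bigr)_\omega.
$$
At $\xi=0$, the matrix $\mathsf U$ is the invertible constant matrix $(\omega^c)$. Put $g=\log(\det\mathsf U/\det(\omega^c))$. Taking determinants gives
\begin{equation}\label{eq:det}
\sum_{\omega^n=1}\log\Lambda(\omega^{-a-b}z)=\log\frac{\det M_\xi(z)}{\det M_0(z)}+g(ze^{-h})-g(z).
\end{equation}
Integrate this against $dz/z$ along a ray from $0$ to $\infty$ that avoids all rotations of $\Sigma$ by $n$th roots of unity. We evaluate the three parts in turn.

\emph{The left side.} Each summand gives the integral of $\log\Lambda\,dz/z$ along a rotated ray. The coefficients of this form are rational over $\Qb$ and regular at $0$ and $\infty$. By the residue theorem, the total is
$$
n\int_0^\infty\log\Lambda\,\frac{dz}z-n\pi R(\xi,h),
$$
for a power series $R$ with algebraic coefficients and $R(0,h)=0$.

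\emph{The determinant.} Let $d$ be the order of $a+b$ in $\ZZ/n$. The operator $A^{-1}B_\xi$ is a weighted permutation, whose cycles are the cosets $C$ of the subgroup generated by $a+b$. With $\xi_C=\sum_{c\in C}\xi(c)$ and $y=-(-z)^d$, we get
$$
\log\frac{\det M_\xi}{\det M_0}=\sum_C\log\frac{1+ye^{\xi_C}}{1+y}=\sum_{j\ge2}\frac{\sum_C\xi_C^j}{j!}\Bigl(y\frac d{dy}\Bigr)^{j-1}\frac y{1+y}.
$$
The term $j=1$ is absent because $\sum_C\xi_C=0$. Since $dz/z=dy/(d\cdot y)$, only the term $j=2$ has a nonzero integral. Its value is $\frac1{2d}\sum_C\xi_C^2=\frac12\langle\xi'',\xi''\rangle$.

\emph{The difference.} The integral of $(e^{-hD}-1)g$ is $-h(g(\infty)-g(0))$. We have $\mathsf U(0)=(\omega^c)$ and $\mathsf U(\infty)=\diag(u_\infty)\,(\omega^c)$. So the integral is $-h\sum_c\log u_\infty(c)$.

Substituting these into \eqref{eq:Psi} gives
$$
\sum_jh^j\Psi_j=\frac{\langle\xi'',\xi''\rangle}{2nh}-\frac1n\sum_c\log\frac{u_\infty(c)}{u_\infty(0)}+\frac\pi hR.
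$$
The equation $B_\xi u_\infty=u_\infty$ says that $\log\bigl(u_\infty(bk)/u_\infty(0)\bigr)=\sum_{0\le j<k}\xi(bj)$. The middle term is therefore $-\frac1n\sum_{j=0}^{n-1}(n-1-j)\xi(bj)$. This equals $\langle\xi,\ell\rangle$, because $\xi$ has sum zero. \qed

\subsection{The leading term}

Write
$$
F(\xi)=\Psi_{-1}(\xi)=\int_0^\infty\log\Lambda_0(z)\frac{dz}z.
$$
Translating the argument of $\xi$ conjugates $T_\xi$, so $F$ is invariant under such translations. For $\xi\in V$ write $\xi=\sum_{\omega\ne1}\hat\xi_\omega e_\omega$. For $\omega\ne1$ put
$$
\theta_\omega=\pi\bigl(1-\age\diag(\omega^a,\omega^b)\bigr)\in(-\pi,\pi).
$$

\begin{prop}\label{prop:quadratic}
The Taylor series of $F$ begins with the positive definite form
$$
F_2(\xi)=\frac12\sum_{\omega\ne1}\sigma_\omega|\hat\xi_\omega|^2,\qquad\sigma_\omega=\frac{|1-\omega^a|}{|1-\omega^b|}\cdot\frac{\theta_\omega}{\sin\theta_\omega}.
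$$
Here $\sigma_\omega=1$ when $\omega^{a+b}=1$, and $\prod_\omega\sigma_\omega=\prod_{g\ne1}\Gamma(\age g)^2$.
\end{prop}

\begin{proof}
Put $\rho=z/(1+z)$, $X=1-\omega^a$ and $Y=1-\omega^{-b}$. The eigenvalue \eqref{eq:eigen} is $1-S$, where $S=(1-\rho)X+\rho Y$. We have $T_\xi=T_0+\rho B_0(e^\xi-1)$. Perturbation theory in the basis $e_\omega$ shows that $\Lambda_0-1$ has no linear term, and that its quadratic term is
$$
\sum_{\omega\ne1}|\hat\xi_\omega|^2\Bigl(\frac\rho2+\rho^2\operatorname{Re}\frac{1-Y}S\Bigr)=\sum_{\omega\ne1}|\hat\xi_\omega|^2\,\frac{\rho(1-\rho)|X|^2}{2|S|^2}.
$$
The equality follows from $2\operatorname{Re}X=|X|^2$ and $2\operatorname{Re}Y=|Y|^2$. Since $dz/z=d\rho/\rho(1-\rho)$, we get $\sigma_\omega=|X|^2\int_0^1d\rho/|S|^2$.

The angle from $X$ to $Y$ is $\theta_\omega$, and $d\arg S/d\rho=|X||Y|\sin\theta_\omega/|S|^2$. This evaluates the integral when $\theta_\omega\ne0$. If $\theta_\omega=0$, then $\omega^{a+b}=1$, so $X=Y$ and $\sigma_\omega=1$.

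Finally, $\prod_\omega|X|=\prod_\omega|Y|$, and $\theta_\omega/\sin\theta_\omega=\Gamma(\age g)\Gamma(2-\age g)$ for $g=\diag(\omega^a,\omega^b)$. Since $2-\age g=\age g^{-1}$, the product formula follows.
\end{proof}

\begin{prop}\label{prop:real}
The function $F$ extends to a real analytic convex function on $V$. For some constants $C_1,C_2>0$,
$$
C_1|\xi|^2-C_2\le F(\xi)\le C_2(1+|\xi|^2).
$$
\end{prop}

\begin{proof}
For $\xi\in V$ and $z\in[0,\infty]$, the matrix $T_\xi(z)$ is nonnegative and irreducible. Its Perron--Frobenius eigenvalue is simple, so it continues $\Lambda_0$ analytically. It equals $1$ at $z=0$ and $z=\infty$. Hence $F$ is real analytic on $V$.

The function $\log\Lambda_0=\lim_k\frac1k\log\langle\delta,T_\xi^k\delta\rangle$ is a limit of convex functions of $\xi$, so $F$ is convex. The translates of $\xi$ average to $0$, so convexity also gives $\Lambda_0\ge1$.

Let $\nu=\max_c\xi(c)$, and note that $\nu\ge|\xi|/n^{3/2}$. A downward step of weight $e^\nu$ can be completed by steps to the right to a closed walk of length $k\le n$. Thus $\Lambda_0^k\ge ze^\nu/(1+z)^k$. For $e^{-\nu/2}\le z\le1$ this gives $\log\Lambda_0\ge\nu/2n-\log2$. So $F\ge\frac\nu2(\frac\nu{2n}-\log2)$, which is the lower bound.

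For the upper bound, row sums give $\Lambda_0\le1+ze^{|\xi|}$. Conjugation by $\diag(u_\infty)$ turns $B_\xi$ into $B_0$, and turns $A$ into a weighted permutation with entries at most $e^{n|\xi|}$. So also $\Lambda_0\le1+e^{n|\xi|}/z$. Integrate the logarithm of the first bound over $z\le1$, and that of the second over $z\ge1$.
\end{proof}

\section{Proofs of the theorems}

We now return to the generating functions. Throughout this section,
$$
q=e^{-t},\qquad t=nh=\pi s.
$$
Since $\pi$ is transcendental, $\Qb[\pi]$ is a polynomial ring, and it makes sense to substitute $0$ for $\pi$ in its elements.

\subsection{The expansion at $q=1$}

Let $W=[c_1]+\dots+[c_w]$, and put $\ell_{W,v}=W\ell+(1-[a])v$.

\begin{prop}\label{prop:Z}
As $t\to0^+$ there is an asymptotic expansion
$$
Z_{W,v}(e^{-t})\sim\frac{n^{\frac{1-w}2}w^{\frac{1-n}2}}{\prod_{g\ne1}\Gamma(\age g)}\Bigl(\frac t{2\pi}\Bigr)^{\frac{w+n-1}2}e^{wn\pi^2/6t}\;\widehat Y(s),\qquad\widehat Y\in1+s\,\Qb[\pi][[s]].
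$$
Let $J\in\Qb[[s]]$ be the result of substituting $0$ for $\pi$ in $\widehat Y$. Then for some $C>0$, as $s\to0^+$,
\begin{equation}\label{eq:I}
\int_{V'}\exp\Bigl(-\frac{wn}{\pi s}F(\xi)+\langle\xi,\ell_{W,v}\rangle\Bigr)d\xi\sim C\,s^{\dim V'/2}J(-s).
\end{equation}
\end{prop}

\begin{proof}
Write $\xi^c$ for the function $e\mapsto\xi(e+c)$. The torus $V/\Pi$ has volume $(2\pi)^{n-1}/\sqrt n$. By Section \ref{sec:balanced} and Fourier inversion,
$$
Z_{W,v}(e^{-t})=e^{h\dim v}P(e^{-h})^w\frac{\sqrt n}{(2\pi)^{n-1}}\int_{V/\Pi}e^{i\langle\xi,(1-[a])v\rangle}\prod_{k=1}^w\Theta(i\xi^{c_k},h)\,d\xi.
$$
The transformation law of the eta function gives $P(e^{-h})\sim\sqrt{h/2\pi}\,e^{\pi^2/6h-h/24}$ to all orders. The factor $e^{h\dim v-wh/24}$ lies in $1+\pi s\,\Qb[\pi][[s]]$, so it does not affect $J$.

By Theorem \ref{thm:expansion} and Proposition \ref{prop:quadratic}, Laplace's method at $\xi=0$ gives the full expansion of the integral. Its leading term is
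$$
\int_Ve^{-wF_2(\xi)/h}d\xi=(2\pi t/w)^{(n-1)/2}\prod_\omega\sigma_\omega^{-1/2}.
$$
This accounts for the stated prefactor.

To find the other terms, put $\widetilde R(\xi,h)=\sum_kR(\xi^{c_k},h)$. By Theorem \ref{thm:structure}, the formal exponent of the integrand is the value at $i\xi$ of
$$
\frac{w\langle\xi'',\xi''\rangle}{2\pi s}+\langle\xi,\ell_{W,v}\rangle+\frac ns\widetilde R\Bigl(\xi,\frac{\pi s}n\Bigr).
$$
By Proposition \ref{prop:quadratic}, $\widetilde R(\xi,0)$ begins with $\frac w\pi F_2(\xi')$. So $Q=\frac{wn}\pi F_2|_{V'}$ is a positive definite form with algebraic coefficients.

Substitute $\xi=\sqrt s\,(\eta'+\sqrt\pi\,\eta'')$ in the integral, with $\eta'\in V'$ and $\eta''\in V''$. The exponent becomes
$$
-\frac w2|\eta''|^2-Q(\eta')+\mathcal E.
$$
Here $\mathcal E$ is a power series in $\sqrt s$ without constant term, and its coefficients are polynomials over $\Qb$ in $\eta'$, $\eta''$ and $\sqrt\pi$. The remaining factor of the expansion is the Gaussian average of $e^{\mathcal E}$. The Gaussian moments are algebraic and the odd ones vanish, so this average lies in $1+s\,\Qb[\pi][[s]]$.

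Substituting $0$ for $\pi$ removes $\eta''$ from $\mathcal E$, together with all terms of $\widetilde R$ that involve $h$. On $V'$ we have $\pi\widetilde R(\xi,0)=wF(\xi)$. Hence $J(s)$ is the average, for the weight $e^{-Q(\eta')}$, of
$$
\exp\Bigl(\langle i\sqrt s\,\eta',\ell_{W,v}\rangle+\frac{wn}{\pi s}(F-F_2)(i\sqrt s\,\eta')\Bigr).
$$
Replacing $i\sqrt s$ by $\sqrt s$ changes $s$ to $-s$ and gives the Laplace expansion of the integral in \eqref{eq:I}. Laplace's method applies to that integral by Propositions \ref{prop:quadratic} and \ref{prop:real}.
\end{proof}

\subsection{Proof of Main Theorem A}

We pass from the series to its coefficients with a local limit theorem, in the manner of \cite{BD}. Inserting $n$ rows of equal length into $\lambda$ does not change $N(\lambda)$. Hence $Z_G=P\cdot Z'$, where $Z'$ counts the balanced partitions in which each positive row length occurs fewer than $n$ times.

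Put $\gamma_0=\pi^2/6$, $\gamma=n\gamma_0$, $\gamma'=\gamma-\gamma_0$ and $t=\sqrt{\gamma/r}$. Let $X$ and $X'$ be independent random integers with probability generating functions $P(e^{-t}y)/P(e^{-t})$ and $Z'(e^{-t}y)/Z'(e^{-t})$. Then
\begin{equation}\label{eq:coef}
\chi(H^r_{a,b;n})=e^{rt}Z_G(e^{-t})\,\PP(X+X'=r).
\end{equation}

By Proposition \ref{prop:Z}, $Z'(e^{-t})$ is asymptotic to a constant times $t^{(n-1)/2}e^{\gamma'/t}$. So for real $y$,
$$
\EE\,e^{yt^{3/2}(X'-\gamma'/t^2)}=e^{-y\gamma'/\sqrt t}\,\frac{Z'(e^{-t+yt^{3/2}})}{Z'(e^{-t})}\longrightarrow e^{\gamma'y^2}.
$$
Thus $t^{3/2}(X'-\gamma'/t^2)$ converges in distribution to a centered normal variable of variance $2\gamma'$.

The Hardy--Ramanujan formula $p(k)\sim e^{2\sqrt{\gamma_0k}}/(4\sqrt3\,k)$ gives, uniformly in $k$,
$$
t^{-3/2}\,\PP(X=k)=(4\pi\gamma_0)^{-1/2}e^{-t^3(k-\gamma_0/t^2)^2/4\gamma_0}+o(1).
$$
Take $k=r-X'$ and average over $X'$. We obtain $\PP(X+X'=r)\sim t^{3/2}/\sqrt{4\pi\gamma}$. Substituting this and Proposition \ref{prop:Z} into \eqref{eq:coef} proves the theorem. \qed

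\subsection{Proof of Main Theorem B and Theorems \ref{thm:global} and \ref{thm:rank}}

The series $J$ was defined by its behavior at $s=0$. We show that it is transcendental by looking at the real integral \eqref{eq:I} as $s\to\infty$.

\begin{lemma}\label{lem:laplace}
Let $\Phi\colon\RR^k\to\RR$ be real analytic and convex, with a nondegenerate minimum $\Phi(0)=0$. Suppose that $C_1|\xi|^2-C_2\le\Phi(\xi)\le C_2(1+|\xi|^2)$ with $C_1>0$. Let $L$ be a nonzero real linear form, and put
$$
I(s)=\int_{\RR^k}e^{-\Phi(\xi)/s+L(\xi)}d\xi.
$$
Then the asymptotic series of $s^{-k/2}I(s)$ at $0$ is transcendental over $\CC(s)$.
\end{lemma}

\begin{proof}
Let $B(E)=\int_{\Phi\le E}e^L\,d\xi$, so that $I(s)=\int_0^\infty e^{-E/s}dB(E)$. The function $\Phi$ is proper, and $0$ is its only critical point. The flow of the analytic vector field $\nabla\Phi/|\nabla\Phi|^2$ then shows that $B$ is real analytic on $(0,\infty)$. By the analytic Morse lemma, $B(E)=E^{k/2}\sum_jb_jE^j$ for small $E$, with a convergent series. The asymptotic series in question is $\sum_j\Gamma(j+1+k/2)\,b_js^j$.

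Suppose that this series is algebraic. Then it converges near $0$, so $\sum_jb_jE^j$ is entire. By analytic continuation, it equals $E^{-k/2}B(E)$ for all $E>0$. Integrating term by term shows that $s^{-k/2}I(s)$ equals its asymptotic series for small $s>0$.

The lower bound on $\Phi$ makes $I$ real analytic on $(0,\infty)$. Hence $s^{-k/2}I(s)$ satisfies a polynomial equation on the whole half-line, and so it grows at most polynomially as $s\to\infty$.

On the other hand, choose $\xi_0$ with $L(\xi_0)>0$, and fix a small $\epsilon>0$. On the unit ball around $\epsilon s\xi_0$, the exponent is at least
$$
\epsilon sL(\xi_0)-2C_2\epsilon^2|\xi_0|^2s-O(1).
$$
So $I(s)$ grows exponentially, which is a contradiction.
\end{proof}

\begin{prop}\label{prop:product}
Let $Z$ be a finite product of series $Z_{W,v}$, possibly for different groups $G_{a,b;n}$. If at least one factor satisfies the hypothesis of Theorem \ref{thm:rank}, then $Z$ is transcendental over $\cF$.
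\end{prop}

\begin{proof}
We have $(1-[b])\ell=\delta/n-1$, and therefore
$$
(1-[b])\,\ell_{W,v}=\frac wn\delta-W+(1-[a])(1-[b])v.
$$
Under the hypothesis of Theorem \ref{thm:rank}, it follows that $\ell_{W,v}$ is not fixed by $[a+b]$. The space $V'$ is the orthogonal complement in $\RR^n$ of the fixed vectors. So the form $\langle\,\cdot\,,\ell_{W,v}\rangle$ is nonzero on $V'$.

Divide $Z(e^{-t})$ by the product of the prefactors in Proposition \ref{prop:Z}, and call the result $Y$. It has an asymptotic series in $\Qb[\pi][[s]]$, whose value $J$ at $\pi=0$ is the product of the series $J$ of the factors. The product of the integrals \eqref{eq:I} is a single integral over the direct sum of the spaces $V'$. By Propositions \ref{prop:quadratic} and \ref{prop:real} and the previous paragraph, it satisfies the hypotheses of Lemma \ref{lem:laplace}. Thus $J$ is transcendental over $\CC(s)$.

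Suppose that $Z$ is algebraic over $\cF$. Clear denominators and restrict to the imaginary axis $\tau=it/2\pi$. By Proposition \ref{prop:member}, $Z$ satisfies a nontrivial polynomial equation over the ring $\cM$ of Appendix \ref{app}. The prefactors are units of $\cM$, so $Y$ satisfies such an equation too. Proposition \ref{prop:criterion} then says that $J$ is algebraic, which is a contradiction.
\end{proof}

Theorem \ref{thm:rank} is the case of a single factor. For Main Theorem B, reduce to $G=G_{a,b;n}$ and take $W=1$ and $v=0$. The class $1$ is fixed by $[a+b]$ only when $n$ divides $a+b$, and in that case $Z_G=P^n$.

For Theorem \ref{thm:global}, stratify $\Hilb^r\mathcal X$ by support, as in \cite{GZLMH,Gao}. The punctual Hilbert scheme at a singular point $p$ depends only on the stabilizer $G_p$. It contains all of the torus fixed points of $\Hilb^r[\A^2/G_p]$, so the two have the same Euler characteristic. With G\"ottsche's formula for the smooth locus $X^\circ$, this gives
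$$
\sum_r\chi(\Hilb^r\mathcal X)q^r=P(q)^{\chi(X^\circ)}\prod_pZ_{G_p}(q).
$$
If $X$ is Gorenstein, this is a power of $P\in\cF$. Otherwise Proposition \ref{prop:product} applies to $\prod_pZ_{G_p}$. \qed

\appendix
\section{The field $\cF$ near $q=1$}\label{app}

This appendix describes the behavior of the generators of $\cF$ as $t\to0^+$, and derives the criterion used above. The transformation formulas are known; see \cite{Zwe} for Appell--Lerch sums and \cite{CCFR} for a recent treatment of the products.

Let $\cB$ be the set of germs at $0$ of holomorphic functions $f$ on the sector $-\pi/4<\arg t<5\pi/4$ with the following two properties:
\begin{enumerate}
\item there are a series $\hat f=\sum_ja_jt^j$ and a constant $C$ such that $|f(t)-\sum_{j<p}a_jt^j|\le C^{p+1}p!\,|t|^p$ for all $p$;
\item the $a_j$ span a finite dimensional vector space over $\Qb$.
\end{enumerate}
We use three standard facts about functions with property (1) \cite[Chapters 4--5]{Bal}.
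\begin{itemize}
\item They form a ring that is closed under exponentiation. So $\cB$ is a ring, and $e^f\in\cB$ whenever $f\in\cB$ has algebraic coefficients.
\item The map $f\mapsto\hat f$ is injective, because the sector has opening greater than $\pi$ (Watson's lemma).
\item Let $g$ be holomorphic near $0$ and off the imaginary axis, with at most exponential growth on closed sectors that avoid this axis. Then $(2\pi t)^{-1/2}\int_\RR e^{-y^2/2t}g(y)\,dy$ has property (1), with $a_j=g^{(2j)}(0)/2^jj!$. This is the usual estimate for a Laplace transform in the variable $y^2/2$.
\end{itemize}

Let $\cM$ be the ring of germs at $t=0^+$ generated by $\cB$, the rational powers of $t$, and the convergent Laurent series in $e^{-\pi^2/Nt}$ for $N\ge1$. It is stable under $t\mapsto\beta t$ for $\beta\in\QQ_{>0}$.

\begin{prop}\label{prop:member}
On the axis $\tau=it/2\pi$, the generators of $\cF$ lie in $\cM$.
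\end{prop}

\begin{proof}
The ring $\cB$ contains $\tau$ and all rational powers of $q$. The Eisenstein series lie in $\cM$ by their transformation laws under $\tau\mapsto-1/\tau$.

\emph{Products.} It suffices to treat $\prod_{k\ge0}(1-q^{\alpha+k})$ with $0<\alpha\le1$. Minus its logarithm is
$$
\frac1{2\pi i}\int_{\operatorname{Re}u=-2}\Gamma(-u)\zeta(-u,\alpha)\zeta(1-u)\,t^u\,du.
$$
Moving the line to the right gives the asymptotic expansion $\pi^2/6t+(\alpha-\frac12)\log t+\text{const}$, plus a power series in $t$ with rational coefficients. By the functional equations of the Riemann and Hurwitz zeta functions, the integrand for $\operatorname{Re}u>1$ equals
$$
\Bigl(\frac t{4\pi^2}\Bigr)^u\Gamma(u)\zeta(u)\sum_{k\ge1}\frac1{k^{u+1}}\Bigl(e^{-2\pi ik\alpha}-\frac{e^{-\pi iu/2}}{\sin(\pi u/2)}\sin2\pi k\alpha\Bigr).
$$
On the line $\operatorname{Re}u=3/2$, the first part integrates to $\sum_{k,l\ge1}k^{-1}e^{-2\pi ik\alpha}e^{-4\pi^2kl/t}$. The second part converges for $-\pi/2<\arg t<3\pi/2$. It has property (1), as one sees by moving the line to $\operatorname{Re}u=p+\frac12$ and using
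$$
|\Gamma(x+iy)|\le2^x\,\Gamma(x)\,e^{-\pi|y|/3}\qquad(x>0).
$$
Exponentiating shows that the product lies in $\cM$.

\emph{Appell--Lerch sums.} It suffices to treat $\mu(z_1,z_2;\tau)$ and its derivatives. By \cite[Proposition 1.5]{Zwe},
$$
\mu(z_1,z_2;\tau)=\frac1{2i}H(z_1-z_2;\tau)-\frac{e^{\pi i(z_1-z_2)^2/\tau}}{\sqrt{-i\tau}}\,\mu\Bigl(\frac{z_1}\tau,\frac{z_2}\tau;-\frac1\tau\Bigr),
$$
where $H(z;\tau)=\int_\RR e^{\pi i\tau y^2-2\pi zy}\,dy/\cosh\pi y$ is the Mordell integral. At points of $\QQ\tau+\QQ$, the function $\mu$ and its derivatives are convergent Laurent series in a root of $q$. So the last term and its derivatives lie in $\cM$.

Since $1/\cosh\pi y$ is its own Fourier transform,
$$
H(\alpha\tau+\beta;\tau)=\frac{e^{-\alpha^2t/2}}{\sqrt{2\pi t}}\int_{\RR+2\pi i\beta}e^{-y^2/2t}\frac{e^{\alpha y}\,dy}{\cosh(y/2-\pi i\beta)}.
$$
Differentiate $j$ times in $\beta$ under the integral, and take $\alpha,\beta\in\QQ$. Move the contour to the real axis, indenting it at $0$ if necessary. The poles that are crossed lie in $\pi i\QQ$, and their residues lie in $\cM$. A polar part at $0$ contributes rational powers of $t$. What remains is an integral of the kind in the third fact above, where $g$ has Taylor coefficients in $\pi^j\Qb$. It therefore lies in $\cB$.
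\end{proof}

\begin{prop}\label{prop:criterion}
Let $Y(t)$ have an asymptotic expansion $\widehat Y(t/\pi)$ as $t\to0^+$, where $\widehat Y\in\Qb[\pi][[s]]$. Let $J$ be the value of $\widehat Y$ at $\pi=0$. If $Y$ satisfies a nontrivial polynomial equation over $\cM$, then $J$ is algebraic over $\Qb(s)$.
\end{prop}

\begin{proof}
Let $\sum_if_iY^i=0$, where the $f_i\in\cM$ are not all zero. For a suitable $N$ we can write $f_i=\sum_kE_{ik}b_k$. Here the $E_{ik}$ are convergent Laurent series in $e^{-\pi^2/Nt}$, and the finitely many $b_k\in\cB[t^{\pm1/N}]$ are linearly independent over $\CC$.

Keep only the dominant exponential occurring in the $E_{ik}$. This gives $g_i\in\cB[t^{\pm1/N}]$, not all zero, such that $\sum_ig_iY^i=O(t^p)$ for every $p$. After multiplying by a power of $t$, write $g_i=\sum_{j=0}^{N-1}t^{j/N}g_{ij}$ with $g_{ij}\in\cB$. Comparing asymptotic expansions gives
$$
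\sum_i\hat g_{ij}(t)\,\widehat Y(t/\pi)^i=0\qquad\text{for each }j.
$$
By Watson's lemma, there is a $j$ for which the $\hat g_{ij}$ are not all zero. Fix such a $j$.

Apply to every coefficient a $\Qb(\pi)$-linear map $\CC\to\Qb(\pi)$ that does not annihilate all of the $\hat g_{ij}$. By property (2), the resulting coefficients have a common denominator. We may therefore assume that $\hat g_{ij}\in\Qb[\pi][[t]]$.

Now put $t=\pi s$, so that the coefficient of $s^k$ in each $\hat g_{ij}$ is divisible by $\pi^k$. Divide the equation by the largest power of $\pi$ that divides all of these coefficients, and substitute $0$ for $\pi$. Only finitely many coefficients survive, and at least one does. The result is a nontrivial polynomial equation for $J$ over $\Qb[s]$.
\end{proof}

\end{document}
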